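\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gal}{\underline{\mathrm{Gal}}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}

\title{\bf The Iterative $q$-Difference Galois Correspondence by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

When $q$ is a root of unity of order $n$, the substitution $\sigma:f(t)\mapsto f(qt)$ fixes every function of $t^n$, and difference Galois theory loses its algebraically closed field of constants. C.~Hardouin \cite{Har} recovered this field by adjoining divided powers of the $q$-derivation, on the model of the iterative differential theory of B.H.~Matzat and M.~van der Put \cite{MP}. Her central result \cite[Theorem 4.20]{Har} is a Galois correspondence, valid in every characteristic and for nonreduced group schemes, together with a description of normal subgroups and a criterion for separability. We give a short proof of all three parts; the statement is Theorem \ref{thm:main} below.

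Two earlier proofs are known to us. The original one, which follows A.~Maurischat \cite{Mau}, uses the quotient scheme of a torsor by an arbitrary closed subgroup and the Galois theory of infinitesimal group schemes. The second is due to A.~Masuoka and M.~Yanagawa \cite{MY}. They encode the operators in a cocommutative $\times_R$-bialgebra and pass to module algebras over a Hopf algebra, chosen according to the characteristic. They then apply the Galois correspondence of K.~Amano and A.~Masuoka \cite{AM} for artinian simple module algebras, which extends the theory of M.~Takeuchi \cite{Tak}. Both proofs have to deal with a twisted Leibniz rule and with products of fields.

These two difficulties can be removed together. Since $t$ is an invertible eigenvector of $\sigma$, each ring of the theory is free over its $\sigma$-invariants, with basis $1,t,\dots,t^{n-1}$. On the invariants the operators form an ordinary higher derivation, and the invariants of a Picard-Vessiot ring form a \emph{domain}. We are thus left with a field extension, for which each half of the correspondence is one paragraph of linear algebra. No bialgebras, corings or quotients by non-normal subgroups appear, and the characteristic plays no role. Apart from basic commutative algebra, we quote only the textbook description of the quotient of an affine group scheme by a normal subgroup, and only for the part of the theorem whose statement involves that quotient.

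The ingredients have precedents. For modules, the passage to $\sigma$-invariants occurs in \cite[Section 3]{Har}; here it is applied to the rings and carries the whole theorem. For fields the correspondence is known \cite{Tak,Mau}, but we prove it rather than quote it. The tensor identity of Proposition \ref{prop:group} is the starting point of \cite{Tak} and \cite{Lev}. Proposition \ref{prop:corr} uses Artin's shortest relation argument, applied directly to the group action, where the Hopf algebraic theory uses M.~Sweedler's theorem on corings \cite{Swe}, itself proved by an argument of this kind. Proposition \ref{prop:normal} adapts the usual proof of Hilbert's Theorem 90, and the separability argument is that of \cite[Proposition 1.3]{MY}.

Throughout, $C$ is an algebraically closed field of any characteristic and $q\in C$ is a primitive $n$-th root of unity, $n\geq2$. We write $[k]=1+q+\dots+q^{k-1}$, so that $[k]=0$ exactly when $n$ divides $k$. An unadorned $\otimes$ is taken over $C$, the letter $B$ denotes an arbitrary nonzero commutative $C$-algebra, and $\Loc(S)$ is the total ring of fractions of $S$. We call $S$ \emph{total} if $S=\Loc(S)$.

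Section 2 describes iterative $q$-difference rings through their invariants. In Section 3 we construct the Galois group scheme, prove the correspondence, and close with an example.

\section{Iterative $q$-difference rings}

The aim of this section is to replace the twisted operators by an untwisted higher derivation, without losing any ideal, subring or morphism.

\subsection{The ring of $\sigma$-invariants}

\begin{defin}[\cite{Har}]
An \textbf{iterative $q$-difference ring} ($ID_q$-ring) is a commutative $C(t)$-algebra $S$ with an automorphism $\sigma$ extending $f(t)\mapsto f(qt)$ and additive maps $\delta^{(k)}:S\to S$, $k\in\mathbb N$, such that
\begin{gather}
\delta^{(0)}=\id,\qquad \delta^{(1)}=\frac{\sigma-\id}{(q-1)t},\label{eq:one}\\
\delta^{(k)}(ab)=\sum_{i+j=k}\sigma^i(\delta^{(j)}a)\,\delta^{(i)}b,\label{eq:leib}\\
\delta^{(i)}\delta^{(j)}=\binom{i+j}{i}_q\delta^{(i+j)}.\label{eq:iter}
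\end{gather}
A \textbf{constant} is an element killed by all $\delta^{(k)}$ with $k>0$. A subset is \textbf{stable} if all the $\delta^{(k)}$ preserve it, and $S\neq0$ is \textbf{simple} if its only stable ideals are $0$ and $S$.
\end{defin}

We fix an $ID_q$-field $L$ whose field of constants is $C$, and put $K=L^\sigma$. All $ID_q$-rings will be $L$-algebras whose operators extend those of $L$. Operators act entrywise on matrices, and through the first factor on $S\otimes B$.

\begin{lemma}\label{lem:split}
Let $N$ be an $L$-subspace of $S^m$ preserved by $\delta^{(1)}$. Then
$$N=\bigoplus_{i=0}^{n-1}t^iN^\sigma=L\otimes_KN^\sigma.$$
\end{lemma}

\begin{proof}
Put $\delta=\delta^{(1)}$. By (\ref{eq:iter}), $\delta^n=[n]!\,\delta^{(n)}=0$. By (\ref{eq:one}), the kernel of $\delta$ on $N$ is $N^\sigma$, and $\delta(t^ix)=[i]t^{i-1}x$ for $x\in N^\sigma$. If $v\in N$ and $\delta^{j+1}v=0$ with $j<n$, then $x=\delta^jv$ lies in $N^\sigma$ and $\delta^j$ kills $v-t^jx/[j]!$. By induction, $N=\sum_{i<n} t^iN^\sigma$. The sum is direct because $\sigma$ acts on $t^iN^\sigma$ by $q^i$. The case $N=L$ shows that $1,\dots,t^{n-1}$ is a $K$-basis of $L$.
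\end{proof}

\begin{defin}
A \textbf{$\theta$-ring} is a commutative $C$-algebra $A$ with a $C$-algebra homomorphism $\theta:A\to A[[X]]$, written $\theta(a)=\sum_j\partial^{(j)}(a)X^j$, such that $\partial^{(0)}=\id$. Constants, stability and simplicity refer to the maps $\partial^{(j)}$.
\end{defin}

A series with invertible constant term is invertible, so $\theta$ extends uniquely to any localization of $A$. It passes to tensor products over a stable subfield by $\theta(x\otimes y)=\theta(x)\theta(y)$. We give $B$ the structure in which every element is constant.

\begin{prop}\label{prop:dict}
Let $S$ be an $ID_q$-ring. The maps $\partial^{(j)}=\delta^{(nj)}$ make $S^\sigma$ a $\theta$-ring with the same constants as $S$. Moreover:
\begin{enumerate}
\item $V\mapsto L\otimes_KV$ is a bijection from the stable $K$-subspaces of $S^\sigma$ onto the stable $L$-subspaces of $S$, which matches ideals with ideals and subalgebras with subalgebras;
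\item restriction identifies the $L$-algebra maps $S\to S'$ commuting with all $\delta^{(k)}$ and the $K$-algebra maps $S^\sigma\to S'^\sigma$ commuting with $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:iter}), the $\delta^{(k)}$ commute with $\delta^{(1)}$, so they preserve $S^\sigma=\ker\delta^{(1)}$. Since $[k]\delta^{(k)}=\delta^{(k-1)}\delta^{(1)}$, the map $\delta^{(k)}$ vanishes on $S^\sigma$ unless $n$ divides $k$. Hence (\ref{eq:leib}) becomes
\begin{equation}\label{eq:untw}
\delta^{(k)}(ax)=\sum_{nj\leq k}\partial^{(j)}(a)\,\delta^{(k-nj)}(x)\qquad(a\in S^\sigma,\ x\in S).
\end{equation}
For $x\in S^\sigma$ this says that $\theta$ is multiplicative. For $x\in L$ it expresses the operators of $S=L\otimes_KS^\sigma$ in terms of $\theta$ and the operators of $L$. Together with Lemma \ref{lem:split}, this gives 1 and 2.
\end{proof}

\subsection{Total rings of fractions}

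\begin{prop}\label{prop:loc}
Let $S$ be an $ID_q$-ring such that $A=S^\sigma$ is a domain, and let $F=\Frac(A)$. Then $\Loc(S)=L\otimes_KF$; in particular, $S$ is total if and only if $A$ is a field. The $ID_q$-structure extends uniquely to $\Loc(S)$, and $\Loc(S)^\sigma=F$.
\end{prop}

\begin{proof}
As $S$ is free over $A$, the nonzero elements of $A$ are not zero divisors in $S$. Inverting them gives $E=L\otimes_KF$, which is finite dimensional over $F$ and hence total. So $E=\Loc(S)$, and $\sigma$ extends to $E$ with invariants $F$.

Rule (\ref{eq:leib}) says that $x\mapsto\sum_k\delta^{(k)}(x)X^k$ is a ring homomorphism from $S$ to the twisted series ring over $E$ in which $Xx=\sigma(x)X$. It sends $A\setminus\{0\}$ to units, so it extends uniquely to $E$. This defines the $\delta^{(k)}$ on $E$, and (\ref{eq:leib}) holds there, as does (\ref{eq:untw}) for $a\in A$, $x\in E$.

Let $D$ be the difference of the two sides of an identity in (\ref{eq:one}) or (\ref{eq:iter}); it vanishes on $S$. Given $x\in E$, choose a nonzero $s\in A$ with $sx\in S$. The commutator $\mathrm{ad}\,s$ kills $\sigma$ and all multiplications, and it lowers the order of $\delta^{(k)}$ by (\ref{eq:untw}). Hence $(\mathrm{ad}\,s)^r(D)=0$ for some $r$, and
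$$0=\sum_{l=0}^r(-1)^l\binom rl s^{r-l}D(s^lx)=s^rD(x).$$
Thus $D=0$ on $E$.
\end{proof}

\section{Iterative $q$-difference Picard-Vessiot extensions}

We first show that the invariants of a Picard-Vessiot ring have a field of fractions with constants $C$. All further work takes place in this field, and Section 2 translates the outcome back.

\subsection{Picard-Vessiot rings}

\begin{defin}[\cite{Har}]\label{def:pv}
Let $T$ be a total $ID_q$-ring, for instance $L$. A \textbf{Picard-Vessiot ring} over $T$ is a simple $ID_q$-ring $R\supset T$ with constants $C$, of the form $T[Y,1/\det Y]$, where $Y\in\GL_m(R)$ and $\delta^{(k)}Y\in\Mat_m(T)Y$ for all $k$. Its \textbf{total Picard-Vessiot extension} is $\Loc(R)$.

The functor $\Gal(R/T)$ sends $B$ to the group of $ID_q$-automorphisms of $R\otimes B$ over $T\otimes B$. An element $r/s$ of $\Loc(R)$ is \textbf{invariant} under a subgroup functor $\HH$ if $h(r)s=r\,h(s)$ in $R\otimes B$ for all $B$ and all $h\in\HH(B)$.
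\end{defin}

\begin{remark}\rm
In \cite{Har} the condition on $\delta^{(k)}Y$ is imposed only for $k=1,n$ in characteristic $0$, and for $k=1,n,np,np^2,\dots$ in characteristic $p$. This is equivalent. For any other $k>0$ there is $0<i<k$ with $\binom ki_q\neq0$: take $i=1$ if $n\nmid k$, and otherwise use the identity $\binom{na}{nb}_q=\binom ab$. The condition for $k$ then follows by induction from (\ref{eq:iter}) and (\ref{eq:leib}).

Equations in \cite{Har} are attached to iterative $q$-difference modules. The matrices $Y$ that we construct are fixed by $\sigma$, and the module is then the $L$-span of the columns of $Y^{-1}$, which is stable in $R^m$ by (\ref{eq:untw}).
\end{remark}

From now on $R$ is a Picard-Vessiot ring over $L$, and $A=R^\sigma$. If $M$ is a stable subfield of a $\theta$-ring, we call an invertible matrix $Y$ over that ring a \emph{solution matrix over $M$} when $\theta(Y)Y^{-1}$ has entries in $M[[X]]$.

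\begin{prop}\label{prop:domain}
The ring $A$ is a domain, the constants of $F=\Frac(A)$ are $C$, and $A=K[Y,1/\det Y]$ for a solution matrix $Y$ over $K$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:dict}, $A$ is simple with constants $C$. We argue as for iterative differential rings \cite{MP}. Let $\mathfrak p$ be a prime ideal of $A$. The kernel of the map $A\to(A/\mathfrak p)[[X]]$ induced by $\theta$ is a proper ideal, stable by (\ref{eq:iter}). It is therefore zero, and $A$ is a domain. If $x\in F$ is constant, then $\{a\in A: ax\in A\}$ is a nonzero stable ideal, so $x\in A$ and $x\in C$.

Let $Y_0$ be a matrix as in Definition \ref{def:pv}. The $L$-span $N\subset R^m$ of its rows is stable. By Lemma \ref{lem:split}, some $Y\in\GL_m(L)Y_0$ has rows forming a $K$-basis of $N^\sigma$. As the $\partial^{(j)}$ preserve $N^\sigma$, this $Y$ is a solution matrix over $K$. Finally $R=L[Y,1/\det Y]=L\otimes_KK[Y,1/\det Y]$, which determines $A$.
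\end{proof}

\subsection{The Galois group scheme}

\begin{lemma}\label{lem:const}
If a $\theta$-ring $D\supset F$ is generated over $F$ by a $C$-algebra $U$ of constants, then $D=F\otimes U$.
\end{lemma}

\begin{proof}
Otherwise, take a shortest $F$-linear relation $\sum x_iu_i=0$ in a $C$-basis of $U$, with $x_1=1$. For $j>0$, applying $\partial^{(j)}$ gives a shorter relation, which must be trivial. So all the $x_i$ lie in $C$, a contradiction.
\end{proof}

The next proposition will be applied both to other base fields and to another solution matrix. We write $\Aut(P/M)$ for the functor sending $B$ to the group of $\theta$-automorphisms of $P\otimes B$ over $M\otimes B$.

\begin{prop}\label{prop:group}
Let $M$ be a stable field with $K\subset M\subset F$, let $W\in\GL_d(F)$ be a solution matrix over $M$, and let $P=M[W,1/\det W]$. In $F\otimes_MP$, put
$$Z=(W\otimes1)^{-1}(1\otimes W),\qquad U=C[Z,1/\det Z].$$
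\begin{enumerate}
\item $F\otimes_MP=F\otimes U$.
\item $P$ is a simple $\theta$-ring.
\item $\Aut(P/M)$ is represented by $\Spec(U)$, which is a closed subgroup scheme of $\GL_d$; a point $g$ acts by $W\mapsto Wg$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The ring $P$ is stable. The factor $\theta(W)W^{-1}$ cancels in $\theta(Z)$, so $Z$ is constant. As $1\otimes W=WZ$, Lemma \ref{lem:const} applies.

2. Let $\mathfrak a\neq P$ be a stable ideal. By Lemma \ref{lem:const} again, $F\otimes_M(P/\mathfrak a)=F\otimes\overline U$ for a nonzero quotient $\overline U$ of $U$. The Nullstellensatz gives a homomorphism $\overline U\to C$, say $Z\mapsto c\in\GL_d(C)$. We obtain an $M$-algebra map $P\to F$ which kills $\mathfrak a$ and sends $W$ to $Wc$. This is a surjective endomorphism of the noetherian ring $P$, hence injective. So $\mathfrak a=0$.

3. Let $\varphi\in\Aut(P/M)(B)$. The matrix $g=W^{-1}\varphi(W)$ is constant, so it lies in $\GL_d(B)$. The map $x\otimes a\mapsto x\varphi(a)$ from $F\otimes_MP$ to $F\otimes B$ sends $Z$ to $g$, so $g$ is a $B$-point of $\Spec(U)$.

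Conversely, by 1, a point $g:U\to B$ gives an $M$-algebra map $P\to P\otimes B$ with $W\mapsto Wg$. Its $B$-linear extension $\varphi_g$ commutes with $\theta$, as one sees on $M$ and $W$, and is surjective because $W=(Wg)g^{-1}$. It is injective when $B$ is finitely generated, since $P\otimes B$ is then noetherian, and hence for all $B$ by taking unions. Finally, $\varphi_g\varphi_{g'}=\varphi_{gg'}$.
\end{proof}

Put $\G=\Aut(A/K)\subset\GL_m$. The ring $Q_B=\Loc(A\otimes B)$ contains $F\otimes B$, and each $g\in\G(B)$ extends uniquely to an automorphism of $Q_B$ commuting with $\theta$. For a closed subgroup scheme $\HH\subset\G$, the set
$$F^{\HH}=\{x\in F:\ h(x)=x\text{ in }Q_B\text{ for all $B$ and all }h\in\HH(B)\}$$
is therefore a stable intermediate field of $F/K$. For $x=a/b$ with $a,b\in A$, the condition reads $h(a)b=a\,h(b)$.

For a stable intermediate field $M$, we have $AM=M[Y,1/\det Y]$, and we put $\G_M=\Aut(AM/M)$. This is the subgroup of $\G$ fixing $M$ pointwise. Indeed, a point of $\G_M$ restricts to a point $g$ of $\G$ with $g(a)=x\,g(b)$ whenever $x=a/b\in M$; conversely, a point of $\G$ fixing $M$ preserves $AM\otimes B\subset Q_B$. By Proposition \ref{prop:group}, $\G_M$ is closed in $\G$ and
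\begin{equation}\label{eq:torsor}
F\otimes_MAM=F\otimes C[\G_M],\qquad 1\otimes a=Z(a)\quad(a\in AM).
\end{equation}
Here $Z$ is the universal point of $\G_M$, that is, the matrix of coordinate functions, and $Z(a)$ is obtained from $a$ by substituting $YZ$ for $Y$.

\subsection{Galois correspondence}

\begin{prop}\label{prop:corr}
For every stable intermediate field $M$ of $F/K$ and every closed subgroup scheme $\HH$ of $\G$,
$$F^{\G_M}=M\qquad\text{and}\qquad\G_{F^{\HH}}=\HH.$$
\end{prop}

\begin{proof}
Clearly $M\subset F^{\G_M}$. Let $x=a/b$ be fixed by $\G_M$, with $a,b\in A$. Then $Z(a)=xZ(b)$, which by (\ref{eq:torsor}) means $1\otimes a=x\otimes b$. Apply to the second factor an $M$-linear form $\lambda:AM\to M$ with $\lambda(b)=1$. This gives $x=\lambda(a)\in M$.

Now put $M=F^{\HH}$, so that $\HH\subset\G_M$, and let $z$ be the universal point of $\HH$. We must show that restriction of functions,
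$$F\otimes_MAM=F\otimes C[\G_M]\longrightarrow F\otimes C[\HH],\qquad x\otimes a\mapsto x\,z(a),$$
is injective. If it is not, take a shortest relation
\begin{equation}\label{eq:rel}
x_1z(a_1)+\dots+x_rz(a_r)=0,\qquad x_i\in F,\quad x_1=1,
\end{equation}
with the $a_i$ in a fixed $M$-basis of $AM$. Let $h\in\HH(B)$. Consider the automorphism of $Q_B\otimes C[\HH]$ which applies $h$ to $Q_B$ and then performs the $Q_B$-linear translation $z\mapsto h^{-1}z$. It fixes $M$ and sends $Yz$ to $Yhh^{-1}z=Yz$, so it fixes every $z(a_i)$. Applying it to (\ref{eq:rel}) and subtracting, we find
$$\sum_{i\geq2}\bigl(h(x_i)-x_i\bigr)z(a_i)=0.$$
By minimality, $z(a_2),\dots,z(a_r)$ are linearly independent over the field $F$, hence also over $Q_B$. So $h(x_i)=x_i$ for all $h$, that is, $x_i\in M$. Setting $z=1$ in (\ref{eq:rel}) now contradicts the independence of the $a_i$ over $M$.
\end{proof}

For normal subgroups we use the standard description of the quotient (\cite[III, \S3, 5.6]{DG}; see also \cite[3.4 and 16.3]{Wat}). \emph{If $\HH$ is a closed normal subgroup scheme of an affine group scheme $\G$ of finite type over a field $C$, then $\G/\HH$ is a closed subgroup scheme of some $\GL_d$. The projection $\pi:\G\to\G/\HH$ has kernel $\HH$ and identifies $C[\G/\HH]$ with the ring $C[\G]^{\HH}$ of functions invariant under right translation by $\HH$.}

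\begin{prop}\label{prop:normal}
If $\HH$ is normal in $\G$, then $A^{\HH}=K[W,1/\det W]$ for a solution matrix $W$ over $K$. Moreover, $A^{\HH}$ is simple, $\Aut(A^{\HH}/K)\simeq\G/\HH$, and $\Frac(A^{\HH})=F^{\HH}$.
\end{prop}

\begin{proof}
We work in $F\otimes_KA=F\otimes C[\G]$. A point $g$ of $\G$, acting on the factor $A$, sends $Z$ to $Zg$; thus it acts on $C[\G]$ by right translation. Write the matrix $\pi(Z)\in\GL_d(C[\G])$ as
$$\pi(Z)=\sum_jx_j\otimes N_j,\qquad N_j\in\Mat_d(A),$$
with $x_j\in F$ linearly independent over $K$. From $\pi(Zg)=\pi(Z)\pi(g)$ we get $g(N_j)=N_j\pi(g)$. The multiplication map $F\otimes_KA\to F$ sends $Z$ to $1$, so $\sum x_jN_j=1$. Hence $\det(\sum\xi_jN_j)$ is a nonzero polynomial in the variables $\xi_j$. As $C$ is infinite, some $C$-linear combination $W$ of the $N_j$ satisfies
$$\det W\neq0,\qquad g(W)=W\pi(g)\quad\text{for all $B$ and all }g\in\G(B).$$
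For the universal point this reads $1\otimes W=W\pi(Z)$. In particular, $1\otimes\det W$ is a unit of $F\otimes_KA$, so $\det W$ is a unit of $A$. The subring $P=K[W,1/\det W]$ of $A$ then satisfies
$$F\otimes_KP=F\otimes C[\pi(Z),1/\det\pi(Z)]=F\otimes C[\G]^{\HH}=F\otimes_KA^{\HH},$$
whence $P=A^{\HH}$.

The matrices $\partial^{(j)}(W)W^{-1}$ are fixed by $\G$, so their entries lie in $F^{\G}=K$. Thus $W$ is a solution matrix over $K$. By Proposition \ref{prop:group}, $P$ is simple and $\Aut(P/K)=\Spec\,C[\pi(Z),1/\det\pi(Z)]=\G/\HH$. Finally, a point $g$ fixes the stable field $\Frac(P)$ exactly when $W\pi(g)=W$, that is, when $g\in\HH$. Proposition \ref{prop:corr} gives $\Frac(P)=F^{\HH}$.
\end{proof}

As usual, we call a $T$-algebra $E$ \emph{separable} if $\Omega\otimes_TE$ is reduced for every homomorphism from $T$ to a field $\Omega$. For finite products of fields, this means that each factor of $E$ is separable over the factor of $T$ below it.

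\begin{theorem}[Galois correspondence]\label{thm:main}
Let $R$ be an iterative $q$-difference Picard-Vessiot ring over $L$ and let $E=\Loc(R)$. Then $\G=\Gal(R/L)$ is an affine group scheme of finite type over $C$, and the following hold.
\begin{enumerate}
\item For every total $ID_q$-subring $T$ with $L\subset T\subset E$, the ring $RT$ is a Picard-Vessiot ring over $T$. The maps
$$\HH\mapsto E^{\HH},\qquad T\mapsto\Gal(RT/T)$$
are mutually inverse anti-isomorphisms between the lattice of closed subgroup schemes of $\G$ and the lattice of these subrings.
\item If $\HH$ is normal in $\G$, then $R^{\HH}$ is a Picard-Vessiot ring over $L$ with total Picard-Vessiot extension $E^{\HH}$, and $\Gal(R^{\HH}/L)\simeq\G/\HH$.
\item For every closed subgroup scheme $\HH$ of $\G$, the extension $E/E^{\HH}$ is separable if and only if $\HH$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:dict} and \ref{prop:loc}, we have $E=L\otimes_KF$, and the rings $T$ in the statement are exactly the $L\otimes_KM$ with $M$ a stable intermediate field of $F/K$. For such a ring, $RT=L\otimes_KAM$. Since $(RT\otimes B)^\sigma=AM\otimes B$, part 2 of Proposition \ref{prop:dict} gives $\Gal(RT/T)=\G_M$. In particular, $\Gal(R/L)$ is the group scheme $\G$ constructed above.

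Write an element of $E$ as $r/s$, with $s\in A\setminus\{0\}$, $r=\sum_{i<n}t^ia_i$ and $a_i\in A$. Then $h(r)s=r\,h(s)$ if and only if $h(a_i)s=a_ih(s)$ for all $i$. Therefore
$$E^{\HH}=L\otimes_KF^{\HH},\qquad R^{\HH}=L\otimes_KA^{\HH}.$$

1. The ring $AM$ is simple by Proposition \ref{prop:group} and has constants $C$, so the same holds for $RT=T[Y,1/\det Y]$. Both maps reverse inclusions, and they are mutually inverse by Proposition \ref{prop:corr}.

2. By Propositions \ref{prop:normal} and \ref{prop:dict}, $R^{\HH}=L[W,1/\det W]$ is simple, with constants $C$ and group $\G/\HH$. The matrix $\delta^{(k)}W$ is zero if $n\nmid k$ and lies in $\Mat_d(K)W$ otherwise. By Proposition \ref{prop:loc}, $\Loc(R^{\HH})=L\otimes_K\Frac(A^{\HH})=E^{\HH}$.

3. Put $M=F^{\HH}$ and $T=E^{\HH}$. Then $E=T\otimes_MF$. Every field extension of $M$ embeds in a field which is an $E$-algebra, and subrings of reduced rings are reduced. So it suffices to test separability on such fields $\Omega$. For them, $\Omega\otimes_TE=\Omega\otimes_MF$ contains, and is a localization of,
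$$\Omega\otimes_MAM=\Omega\otimes C[\HH],$$
where we have used (\ref{eq:torsor}) and $\G_M=\HH$. Hence $\Omega\otimes_TE$ is reduced if and only if $\Omega\otimes C[\HH]$ is. As $C$ is algebraically closed, this holds if and only if $C[\HH]$ is reduced.
\end{proof}

\subsection{An example}

We illustrate how the zero divisors disappear on passing to invariants.

\begin{ex}\rm
Let $C$ have characteristic zero and let $L=C(t)$, so that $K=C(t^n)$. Let $R=L[y,1/y]$ be a Picard-Vessiot ring for the equation
$$\delta^{(1)}y=0,\qquad\delta^{(n)}y=\frac{y}{nt^n},$$
one of the family studied in \cite[Section 4.2.3]{Har}. Then $y^n/t^n$ is constant, and we may rescale $y$ so that $y^n=t^n$. The ring $R=L[y]/(y^n-t^n)$ is a product of $n$ copies of $L$, whereas $A=C(y)$ is a Kummer extension of $K$ with group $\mu_n$. For each divisor $e$ of $n$, the subgroup $\mu_e$ corresponds to the field $C(y^e)$, and hence to the total ring $L[y^e]$, a product of $n/e$ copies of $L$.
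\end{ex}

\end{document}
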